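\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Refuters for Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutfreund, Shaltiel and Ta-Shma showed that if $\NP\not\subseteq\BPP$, then every probabilistic polynomial-time algorithm for $\SAT$ errs with constant probability on some samplable distribution. The best known constant was $1/3-\varepsilon$, due to Vereshchagin, and it has been open whether the error of a coin toss can be approached. We show that it can: the error can be made $1/2-n^{-c}$ for any constant $c$.

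We deduce this from a stronger statement. For each $k$, a single polynomial-time sampler produces a satisfiable formula, an assignment satisfying it, and a formula that is unsatisfiable with high probability. On one infinite set of lengths, no algorithm running in time $O(n^k)$ tells the two formulas apart with advantage above $n^{-k}$. The hard distribution is therefore balanced, and the sampler knows the answers. With slightly superpolynomial time, one sampler fools all polynomial-time algorithms up to a negligible advantage.

The proof is phrased in terms of the meets and graded refutation tasks of Ben-David and Ebtehaj. We design a sampler that needs an $\NP$ oracle, and then replace each query by a meet: either the query is answered, or it becomes a hard instance for a larger time bound.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper determines how badly an efficient algorithm for $\SAT$ can be made to fail on efficiently generated inputs, assuming only that $\SAT$ is hard in the worst case. We begin with the history of the question. In Section~\ref{sec:meets} we explain how meets of search problems bear on it, and in Section~\ref{sec:results} we state the answer.

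\subsection{Background: finding hard instances}

Suppose $\NP\not\subseteq\BPP$, and let $D$ be a probabilistic polynomial-time (PPT) algorithm that outputs one bit on each formula. We assume nothing about its acceptance probabilities. A \emph{refuter} for $D$ is a PPT sampler that, on input $1^n$, outputs a formula of length $n$. Its quality is the probability that $D$ answers this formula incorrectly, over the coins of both machines. The refuter may depend on $D$, and it has to work for infinitely many $n$.

Gutfreund, Shaltiel and Ta-Shma \cite{GST07} constructed refuters with error $1/6-\varepsilon$. They find three formulas on which the majority answers of $D$ contradict each other: a formula is accepted, while both of its restrictions on some variable are rejected. Guessing which of the three is wrong costs a factor of $3$. A wrong majority answer costs another factor of $2$. Vereshchagin \cite{Ver13} improved the error to $1/3-\varepsilon$.

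Since $D$ may simply toss a coin, the most one can ask for is the following.
\begin{quote}
If $\NP\not\subseteq\BPP$, does every PPT algorithm for $\SAT$ have a refuter with error $1/2-\varepsilon$?
\end{quote}
The problem is posed in \cite{Ver13}. Gutfreund \cite{Gut06} had obtained error $1/2-1/\mathrm{poly}(n)$ for languages in the second and higher levels of the polynomial hierarchy, but not for $\NP$.

Hardness amplification (see \cite{Tre05}) does not apply directly. An amplification reduction draws its own samples from the hard distribution. Here that distribution takes longer to sample than the algorithms it defeats are allowed to run.

\subsection{Meets and graded refutation tasks}\label{sec:meets}

Ben-David and Ebtehaj \cite{BE26} study refutation inside the lattice of verifiable search problems. The \emph{meet} $S\wedge T$ presents an instance of each problem and lets the solver choose which one to solve. The \emph{graded refutation task} $\neg_k S$ presents an algorithm and asks for an input on which it fails to solve $S$ in time about $n^k$. They show that $S\wedge\neg_k S$ is always easy. They also show that the class generated by the tasks $\neg_k S$ is closed under Turing reductions. For this they replace each oracle query by the meet of that query with the task that the reduction is trying to complete. Both ideas have analogues in our proof.

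\paragraph{First observation: there is an easy meet for decision algorithms.}
The problem $S\wedge\neg_kS$ is easy because the output of a search algorithm can be checked. The output of a decision algorithm cannot be checked, but a similar statement holds. Given a satisfiable circuit, we can efficiently do one of two things. Either we solve it, or we list some circuits, one of which has a unique solution, whose solutions are hidden from all algorithms running in time $n^k$.

\paragraph{Second observation: an unanswered query is a refutation of a higher grade.}
To use such a list we must find the right circuit in it, along with its solution. An $\NP$ oracle could do this. We instead send each query to the algorithm for the meet, run with a larger time bound. If every satisfiable query is solved, we have simulated the oracle. If not, we hold a new list, which works against the larger time bound. The number of variables stays fixed from one grade to the next, so the second outcome cannot repeat forever.

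\subsection{Our results}\label{sec:results}

\subsubsection{Indistinguishable formulas with known answers}

\begin{theorem}\label{thm:main}
Suppose $\NP\not\subseteq\BPP$. For every $k\ge1$ there are a PPT sampler $S$ and an infinite set $I\subseteq\mathbb N$ with the following properties. For $n\in I$, the sampler $S(1^n)$ outputs formulas $\varphi_1,\varphi_0$ of length $n$ and an assignment, such that
\begin{enumerate}
\item the assignment satisfies $\varphi_1$;
\item $\varphi_0$ is unsatisfiable, except with probability $n^{-k}$;
\item for every probabilistic algorithm $D$ running in time $O(n^k)$ and all sufficiently large $n\in I$,
\[\bigl|\Pr[D(\varphi_1)=1]-\Pr[D(\varphi_0)=1]\bigr|\le n^{-k}.\]
\end{enumerate}
\end{theorem}

If $\NP\subseteq\BPP$, the conclusion fails for large $k$. The theorem is therefore a characterization of $\NP\not\subseteq\BPP$.

\subsubsection{Consequences for refuters}

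The first consequence answers the question above.

\begin{corollary}\label{cor:half}
Suppose $\NP\not\subseteq\BPP$. For every PPT algorithm $D$ and every $c\ge1$, there is a refuter on whose output $D$ errs with probability at least $1/2-n^{-c}$, for infinitely many $n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k\ge c+1$ so large that $D$ runs in time $O(n^k)$. Output $\varphi_b$ for a uniform bit $b$. For large $n\in I$ we have $\Pr[D(\varphi_b)=b]\le 1/2+n^{-k}/2$, and $b$ is the correct answer except with probability $n^{-k}$.
\end{proof}

The bound cannot be raised to $1/2$. Consider the algorithm that accepts if a random assignment satisfies the formula, and otherwise accepts with probability $1/2-2^{-n-2}$. It is correct with probability greater than $1/2$ on every formula of length $n$.

Because the sampler knows the answers, it can also single out an individual formula on which $D$ fails.

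\begin{corollary}\label{cor:pointwise}
Suppose $\NP\not\subseteq\BPP$. For every PPT algorithm $D$ and every $c\ge1$, there is a PPT sampler that outputs a formula $\varphi$ of length $n$ and a bit $b$, with the following guarantee for infinitely many $n$. With probability at least $1-n^{-c}$, the bit $b$ is the correct answer for $\varphi$, and $D(\varphi)=b$ with probability at most $1/2+n^{-c}$ over the coins of $D$.
\end{corollary}

\begin{proof}
Let $D^*$ take the majority of $n^{2c+1}$ runs of $D$. Apply Theorem~\ref{thm:main} with $k\ge c+2$ so large that $D^*$ runs in time $O(n^k)$. Draw $n$ independent pairs $(\varphi_b,b)$ with $b$ uniform, run $D^*$ on each, and output the first pair with $D^*(\varphi_b)\ne b$.

For large $n\in I$, each pair qualifies with probability at least $1/3$, so none does with probability at most $(2/3)^n$. Some label is wrong with probability at most $n^{1-k}$. By Hoeffding's inequality, a pair with $\Pr[D(\varphi_b)=b]>1/2+n^{-c}$ qualifies with probability at most $e^{-2n}$. Finally, $(2/3)^n+n^{1-k}+ne^{-2n}\le n^{-c}$ for large $n$.
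\end{proof}

\subsubsection{One sampler for all algorithms}

\begin{theorem}\label{thm:universal}
Suppose $\NP\not\subseteq\BPP$, and let $f(n)=n^{\omega(1)}$ be time constructible. There are a sampler running in time $O(f(n))$ and an infinite set $I$ such that the conclusions of Theorem~\ref{thm:main} hold for every $k$, for all sufficiently large $n\in I$. In particular, every PPT algorithm has negligible advantage on $I$.
\end{theorem}

\subsubsection{More input lengths}

In the proof of Theorem~\ref{thm:main}, a length $m$ at which satisfiability is hard yields a good length that may be exponential in $m$. We give a second proof of Corollary~\ref{cor:half} in which the two lengths are polynomially related. Its sampler is tailored to $D$ and does not learn the answers.

\begin{theorem}\label{thm:dense}
For every PPT algorithm $D$ and every $c\ge1$, there are a refuter and a constant $a$ with the following property. Call $m$ \emph{covered} if $D$ errs with probability at least $1/2-n^{-c}$ on the refuter's output for some $n\in[m,m^a]$. If $\NP\not\subseteq\BPP$, then infinitely many $m$ are covered. If no PPT algorithm decides circuit satisfiability with bounded error on infinitely many input lengths, then all sufficiently large $m$ are covered.
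\end{theorem}

\subsection{Our techniques}

Suppose a circuit $\psi$ has exactly one solution $w$, and we know $w$. For a random string $r$, add to $\psi$ either the constraint $\ip rx=\ip rw$ or its negation. The first circuit is satisfiable and the second is not. By the Goldreich--Levin theorem, an algorithm that distinguishes them can be used to find $w$. We therefore want a circuit whose solution is unique and known to us, but out of reach for a certain solver with a fixed time bound.

Knowing one solution is not enough. Random hashing makes the solution unique only with a small probability, and we cannot directly test whether it has done so.

We use a sequence of solvers $A_0,A_1,\dots$, each polynomially slower than the last. When $A_i$ fails, it returns the hashed circuits that it tried. We ask $A_{i+1}$ for one solution of each of them, and then for a second one. A circuit for which it finds exactly one is selected. The circuits on which $A_{i+1}$ fails are passed on to $A_{i+2}$ in the same way.

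The self-referential circuit of \cite{GST07} ensures that $A_0$ or $A_1$ often fails on a satisfiable circuit. A sufficiently slow solver never does, because it can try all assignments. So there is a last solver $A_j$ that fails on a satisfiable circuit with noticeable probability. At that grade, $A_{j+1}$ behaves like an $\NP$ oracle, and its selections are correct. The sampler is not told the value of $j$. We assign a different input length to each grade, and the sampler reads the grade from its input.

\subsection{Extensions and generalizations}

We prove all the results for an arbitrary paddable language that is $\NP$-hard under many-one reductions. (For a general language, the satisfying assignment in Theorem~\ref{thm:main} is omitted.) This covers the usual $\NP$-complete problems. It also recovers the theorem of \cite{Gut06}, since $\Sigma_k^p\not\subseteq\BPP$ implies $\NP\not\subseteq\BPP$. The algorithms in Theorem~\ref{thm:main} may also take $O(\log n)$ bits of advice, with the constant fixed in advance.

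The sampler of Theorem~\ref{thm:main} runs in time $n^{O(k^2)}$, which exceeds the time of the algorithms it fools. We thus obtain neither one-way functions nor a polynomial-time samplable distribution that is hard for all of $\BPP$. We make no claim about nonuniform circuits of size $n^k$ or about quantum algorithms.

\subsection{Related work}

To our knowledge, the error $1/3-\varepsilon$ of \cite{Ver13} was the best known for general PPT decision algorithms. A single hard distribution, samplable in quasi-polynomial time, already appears in \cite{GST07}. Theorem~\ref{thm:universal} gives such a distribution with negligible advantage and known answers. Atserias \cite{Ats06} gave a black-box refuter under a circuit lower bound assumption.

The closest work to Theorem~\ref{thm:main} is by Bogdanov, Talwar and Wan \cite{BTW10}. Under the same assumption, they sample satisfiable formulas together with satisfying assignments, such that search algorithms with a fixed polynomial running time fail on them. Our theorem adds unsatisfiable formulas that look the same, which is what a general decision algorithm requires. Moving to larger time bounds until exhaustive search becomes affordable is close in spirit to their argument, and to the iterated win--win argument of \cite{CLORS23}.

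Chen, Jin, Santhanam and Williams \cite{CJSW24} study refuters for algorithms with bounded error. They require a counterexample with probability $2/3$, and they point out that this probability cannot necessarily be amplified. For $\SAT$, Corollary~\ref{cor:pointwise} gives probability $1-n^{-c}$, without the bounded-error assumption.

Our other tools are standard: isolation \cite{VV86}, the Goldreich--Levin theorem \cite{GL89}, and Levin's device of running all short programs \cite{Lev73}. Theorem~\ref{thm:dense} uses the left sets of Ogiwara and Watanabe \cite{OW91}. From \cite{BE26} we take the terminology described in Section~\ref{sec:meets}; no theorem of that paper is used as a black box.

\subsection{AI statement}

This paper was written by an AI model. The proofs have not been formally verified.

\section{Solving or hiding}

\subsection{Preliminaries: circuits, encodings and tests}

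\paragraph{Circuits.}
Circuits are Boolean, with fan-in two, one output and at least one input. The size $|C|$ is the number of gates, including the inputs. We fix a description format in which a string of length $m$ describes a circuit of size at most $m$, or no circuit at all. A \emph{solution} of $C$ is a string $w$ with $C(w)=1$. For a condition $P$ on the input $x$, the circuit $C\wedge[P]$ has the same inputs as $C$ and accepts the solutions of $C$ that satisfy $P$. Inner products are taken modulo $2$, and logarithms are in base $2$.

\paragraph{Encodings.}
A language is \emph{paddable} if a polynomial-time algorithm maps $(y,1^n)$, for $|y|<n$, to an $n$-bit string with the same membership as $y$. Fix a paddable $\NP$-hard language $L$. Composing the reduction with the padding gives a constant $e\ge1$ and maps $E_n$, computable in time $\mathrm{poly}(n)$, with the following property. For all large $n$ and all circuits with $|C|\le n^{1/e}$, the string $E_n(C)$ has length $n$, and
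\[E_n(C)\in L\iff C\text{ is satisfiable}.\]
For $L=\SAT$ we use the usual translation of circuits to formulas. A solution of $C$ then extends efficiently to a satisfying assignment of $E_n(C)$.

We call $C$ \emph{$n$-small} if $|C|\le n^{1/(3e)}$. For large $n$, the map $E_n$ applies to any circuit obtained from an $n$-small circuit $C$ by adding $O(|C|^2)$ gates. Throughout, $n$ is larger than a constant that depends only on $L$ and on these conventions.

\paragraph{Tests.}
Fix a universal probabilistic Turing machine with at most logarithmic overhead. An \emph{$(n,k)$-test} is a program of at most $k\log n$ bits, run for $n^k$ steps on an $n$-bit input. Its output is $1$ if it accepts within that time, and $0$ otherwise. There are at most $2n^k$ such tests. If an algorithm runs in time $O(n^a)$, then for all large $n$ it is an $(n,k)$-test for every $k\ge a+1$.

\subsection{Preliminaries: isolation and hard-core bits}

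We use two classical results.

\begin{lemma}[Isolation \cite{VV86}]\label{lem:vv}
For every nonempty $W\subseteq\bits^v$ there is an $\ell\in\{2,\dots,v+1\}$ such that a uniformly random affine map $h\colon\mathbb F_2^v\to\mathbb F_2^\ell$ has exactly one zero in $W$ with probability at least $1/8$.
\end{lemma}

\begin{lemma}[Goldreich--Levin \cite{GL89}]\label{lem:gl}
There is a probabilistic algorithm that is given $v$, $s$, $\delta>0$ and access to a randomized procedure $f\colon\bits^v\to\bits$, runs in time $\mathrm{poly}(v,s,1/\delta)$, and outputs a list of strings. Each fixed $w$ with
\[\Bigl|\Pr_{r}[f(r)=\ip rw]-\tfrac12\Bigr|\ge\delta\]
appears in the list with probability at least $1-2^{-s}$. Here $r$ is uniform, and each call to $f$ uses fresh coins.
\end{lemma}

\subsection{An algorithm for the meet}

For a circuit $\psi$ with $v$ inputs, a string $r\in\bits^v$ and a bit $b$, write
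\[\psi[r,b]=\psi\wedge[\ip rx=b].\]

\begin{definition}\label{def:opaque}
A circuit $\psi$ is \emph{$(n,k)$-opaque} if for every solution $w$ of $\psi$ and every $(n,k)$-test $T$,
\[\Bigl|\Pr\bigl[T(E_n(\psi[r,\ip rw]))=1\bigr]-\Pr\bigl[T(E_n(\psi[r,1\oplus\ip rw]))=1\bigr]\Bigr|\le\frac{n^{-k}}2 .\]
The probabilities are over a uniform $r$ and the coins of $T$. Unsatisfiable circuits are vacuously opaque.
\end{definition}

\begin{definition}\label{def:solver}
On an $n$-small circuit $C$ with $v$ inputs, the \emph{solver} $A_{n,k}$ works as follows.
\begin{enumerate}
\item If $2^v\le n$, try all inputs. Return a solution if there is one, and the empty list otherwise.
\item For each $\ell\in\{2,\dots,v+1\}$, draw $8n$ independent affine maps $h\colon\mathbb F_2^v\to\mathbb F_2^\ell$. Let $\Lambda$ be the list of the resulting circuits $C\wedge[h(x)=0]$.
\item For each $\psi\in\Lambda$ and each $(n,k)$-test $T$, define a procedure $f_{\psi,T}$. On input $r$, it draws a bit $b$, and outputs $b$ if $T(E_n(\psi[r,b]))=1$ and $1\oplus b$ otherwise. Run Lemma~\ref{lem:gl} on $f_{\psi,T}$ with $\delta=n^{-k}/4$ and $s=n+1$.
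\item If one of the strings found is a solution of $C$, return it. Otherwise return $\Lambda$.
\end{enumerate}
A call to the solver is \emph{regular} if it returns a solution, or if it returns a list with both of the following properties:
\begin{itemize}
\item every circuit in the list is $(n,k)$-opaque;
\item if $C$ is satisfiable, then some circuit in the list has exactly one solution.
\end{itemize}
\end{definition}

The next lemma is our counterpart of the fact that $S\wedge\neg_kS$ is easy.

\begin{lemma}[Solve or hide]\label{lem:meet}
The solver $A_{n,k}$ runs in time $n^{O(k)}$. Any list that it returns has at most $n^2$ circuits, each with the same inputs as $C$ and of size $|C|+O(v^2)$. For each $n$-small $C$, the call $A_{n,k}(C)$ is regular except with probability $2^{-n}$.
\end{lemma}

\begin{proof}
There are $8nv\le n^2$ hashed circuits and at most $2n^k$ tests, and each run of Lemma~\ref{lem:gl} takes time $n^{O(k)}$. This gives the bounds on time and size. A call that ends in step~1 is always regular, so suppose $2^v>n$.

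If $C$ is satisfiable, apply Lemma~\ref{lem:vv} to its set of solutions. The probability that no circuit in $\Lambda$ has exactly one solution is at most $(7/8)^{8n}\le2^{-n-1}$.

Now fix $\Lambda$, and suppose that some $\psi\in\Lambda$ is not opaque. Fix a solution $w$ and a test $T$ that violate Definition~\ref{def:opaque}. Let $p_1$ and $p_0$ be the two probabilities in that definition. Conditioning on whether $b=\ip rw$ gives
\[\Pr[f_{\psi,T}(r)=\ip rw]=\frac{p_1}2+\frac{1-p_0}2=\frac12+\frac{p_1-p_0}2 .\]
This differs from $1/2$ by more than $n^{-k}/4$. So step~3 finds $w$ except with probability $2^{-n-1}$. Since $w$ is a solution of $C$, the call then returns a solution.

The two failure probabilities add up to $2^{-n}$.
\end{proof}

\section{Climbing the grades}

\subsection{The input lengths}

Fix $k\ge1$, and let $K=K_0k$. Here $K_0\ge10$ is a large constant that depends only on $L$ and on our conventions; Lemma~\ref{lem:sizes} says how large. For $m\ge1$ and $i\ge0$, define
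\[n_i=n(k,m,i)=2^i\,3^k\,(6m+1)^{K^{i+1}} .\]
Since $6m+1$ is coprime to $6$, the number $n(k,m,i)$ determines $k$, $m$ and $i$. They can be recovered from $1^{n(k,m,i)}$ in polynomial time.

We have $2^i3^k\le 6^{\max(i,k)}\le(6m+1)^{K^{i+1}}$, so $n_i\le(6m+1)^{2K^{i+1}}$. It follows that
\begin{equation}\label{eq:growth}
n_i^{K/2}\le n_{i+1}\le 2n_i^{K}.
\end{equation}
When $k$ and $m$ are clear, we write $A_i$ for $A_{n_i,k}$.

\subsection{The climb}

The climb starts from the refutation task for $A_0$, written as a circuit. Let $\rho$ be a string of coins long enough to run $A_0$ on any circuit with a description of length $m$. Let $\Phi_\rho$ be a circuit with $2m$ inputs that accepts $(X,w)\in\bits^m\times\bits^m$ exactly when
\begin{enumerate}
\item $X$ describes a circuit, and a prefix of $w$ is a solution of it; and
\item the call $A_0(X;\rho)$, which uses the coins $\rho$, returns a list.
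\end{enumerate}
By Lemma~\ref{lem:meet} and the standard simulation of machines by circuits, $\Phi_\rho$ can be built in time $n_0^{O(k)}$. Its size is at most $n_0^{c_1k}$, for a constant $c_1\ge1$ that does not depend on $K_0$.

\begin{definition}\label{def:climb}
The \emph{climb} with parameters $(k,m)$ is the following random process. Every call to a solver $A_i$ with $i\ge1$ uses fresh coins.

\emph{Start.} Draw $\rho$ and call $A_1(\Phi_\rho)$. If this returns a solution $(X,w)$, let $\Lambda_0$ be the list returned by $A_0(X;\rho)$. Otherwise let $\Lambda_0$ be empty.

\emph{Round $i$, for $i=0,1,2,\dots$} For each $\psi\in\Lambda_i$, call $A_{i+1}(\psi)$. If this returns a solution $w$, also call $A_{i+1}(\psi\wedge[x\ne w])$. If the second call returns a list, \emph{select} the pair $(\psi,w)$. At the end of the round, let $\Lambda_{i+1}$ be the concatenation of all the lists returned by $A_{i+1}$. For $i=0$, this includes the list returned by $A_1(\Phi_\rho)$, if there was one.
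\end{definition}

We first check that the process is well defined and efficient.

\begin{lemma}\label{lem:sizes}
If $K_0$ is large enough, then every circuit given to $A_i$ is $n_i$-small and has at most $2m$ inputs. For $i\ge1$ there are at most $n_i$ calls to $A_i$. The climb can be run to the end of round $j$ in time $n_j^{O(k^2)}$.
\end{lemma}

\begin{proof}
Every circuit arises from $X$ or from $\Phi_\rho$ by adding constraints. This does not change the inputs, so there are at most $2m$ of them. The circuit $X$ has size at most $m\le n_0^{1/K}$, so it is $n_0$-small once $K_0\ge3e$.

A circuit given to $A_i$, for $i\ge1$, has received at most $i$ hash constraints and at most $i$ constraints of the form $x\ne w$. So its size is at most $n_0^{c_1k}+c_2im^2$, for an absolute constant $c_2$. For large $K_0$ we have $c_2m^2\le n_0$, and the size is at most
\[(i+1)\,n_0^{c_1k}\le n_0^{2c_1ki}.\]
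By \eqref{eq:growth}, $n_i\ge n_0^{(K/2)^i}\ge n_0^{iK/2}$. Hence the circuit is $n_i$-small once $K_0\ge12ec_1$.

Next we show by induction that $|\Lambda_i|\le n_i^3$. This holds for $i=0$ by Lemma~\ref{lem:meet}. If it holds for $i$, then there are at most $2n_i^3+1\le n_{i+1}$ calls to $A_{i+1}$. Each contributes at most $n_{i+1}^2$ circuits, so $|\Lambda_{i+1}|\le n_{i+1}^3$.

The total time up to the end of round $j$ is therefore $n_{j+1}^{O(k)}$, which is $n_j^{O(k^2)}$ by \eqref{eq:growth}.
\end{proof}

We track two kinds of events. Let $G_i$ be the event that $\Lambda_i$ contains a circuit with exactly one solution. For $i\ge1$, let $\Bad_i$ be the event that some call to $A_i$ is not regular.

The circuit $X$ depends on $\rho$, so grade $0$ needs a stronger condition. Let $\Bad_0$ be the event that $A_0(X;\rho)$ is not regular for at least one circuit description $X\in\bits^m$.

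Lemmas~\ref{lem:meet} and~\ref{lem:sizes} give $\Pr[\Bad_0]\le2^{m-n_0}$, and $\Pr[\Bad_i]\le n_i2^{-n_i}$ for $i\ge1$. Thus for every $i$,
\begin{equation}\label{eq:bad}
\Pr[\Bad_i]\le2^{-n_i/2}.
\end{equation}

The following lemma says that either $A_{i+1}$ acts as an $\NP$ oracle in round $i$, or the climb reaches the next grade.

\begin{lemma}\label{lem:round}
Suppose that none of $\Bad_i$, $\Bad_{i+1}$ and $G_{i+1}$ occurs. Then round $i$ selects exactly the pairs $(\psi,w)$ such that $\psi\in\Lambda_i$ and $w$ is the only solution of $\psi$. Moreover, every selected circuit is $(n_i,k)$-opaque.
\end{lemma}

\begin{proof}
Suppose a call to $A_{i+1}$ on a satisfiable circuit returned a list. That call is regular, so the list contains a circuit with exactly one solution. The list is part of $\Lambda_{i+1}$, so $G_{i+1}$ occurs, contrary to assumption.

Hence every call to $A_{i+1}$ returns a solution if and only if its circuit is satisfiable. The first call on $\psi$ thus finds a solution $w$ whenever there is one. The second call returns a list exactly when there is no other solution. This proves the first claim.

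Every circuit in $\Lambda_i$ was returned by a regular call to $A_i$, which proves the second.
\end{proof}

\subsection{The last grade}

Call $m$ \emph{hard} (for the given $k$) if some satisfiable circuit $X$ has a description of length $m$ and $A_0(X)$ returns a list with probability at least $1/3$.

\begin{lemma}\label{lem:hard}
If $\NP\not\subseteq\BPP$, then for every $k$ there are infinitely many hard $m$.
\end{lemma}

\begin{proof}
For fixed $k$, the length $n_0$ is polynomial in $m$. So we can run $A_0(X)$ in polynomial time and accept if it returns a solution. This algorithm never accepts an unsatisfiable circuit. At lengths that are not hard, it accepts every satisfiable circuit with probability greater than $2/3$. If only finitely many lengths were hard, circuit satisfiability would be in $\BPP$.
\end{proof}

\begin{lemma}\label{lem:last}
For every sufficiently large hard $m$, there is a $j\ge0$ with
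\[\Pr[G_j]\ge\frac1{n_j}\qquad\text{and}\qquad\Pr[G_{j+1}]<\frac1{n_{j+1}} .\]
\end{lemma}

\begin{proof}
Since $m$ is hard, $\Phi_\rho$ is satisfiable with probability at least $1/3$. Suppose that it is satisfiable, and that neither $\Bad_0$ nor $\Bad_1$ occurs. If $A_1(\Phi_\rho)$ returns a list, then regularity gives $G_1$. If it returns a solution $(X,w)$, then $X$ is satisfiable and $A_0(X;\rho)$ returns a list, so regularity gives $G_0$.

By \eqref{eq:bad}, it follows that $\Pr[G_0]+\Pr[G_1]\ge1/4$. Hence $\Pr[G_i]\ge1/8\ge1/n_i$ for $i=0$ or for $i=1$.

On the other hand, all circuits in the climb have at most $2m$ inputs. Once $n_i\ge4^m$, every call to $A_i$ ends in step~1. Then $\Lambda_i$ is empty and $\Pr[G_i]=0$. So there is a largest $j$ with $\Pr[G_j]\ge1/n_j$, and this $j$ has both properties.
\end{proof}

\subsection{The sampler}

We define one sampler $S$ that handles all values of $k$. Its \emph{default output} is a pair of encodings under $E_n$, of a fixed satisfiable circuit and a fixed unsatisfiable circuit. On input $1^n$, it proceeds as follows.
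\begin{enumerate}
\item Find $k,m,j$ with $n=n(k,m,j)$. If there are none, give the default output.
\item Run $n^2$ independent climbs with parameters $(k,m)$, each to the end of round $j$.
\item Let $(\psi,w)$ be the first pair selected in round $j$ of any of these climbs. If there is none, give the default output.
\item Draw a uniform $r$, and output
\[y_1=E_n(\psi[r,\ip rw]),\qquad y_0=E_n(\psi[r,1\oplus\ip rw]).\]
\end{enumerate}
By Lemma~\ref{lem:sizes}, the running time on $n=n(k,m,j)$ is $n^{O(k^2)}$. The string $w$ is always a solution of $\psi[r,\ip rw]$, so $y_1\in L$. When $L=\SAT$, the sampler also outputs a satisfying assignment for $y_1$.

\begin{theorem}\label{thm:technical}
Suppose $\NP\not\subseteq\BPP$. For every $k\ge1$ there is an infinite set $I_k$ of lengths of the form $n(k,m,j)$ such that the following holds for all $n\in I_k$. The output of $S(1^n)$ satisfies $\Pr[y_0\in L]\le n^{-k}$, and every $(n,k)$-test $T$ satisfies
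\[\bigl|\Pr[T(y_1)=1]-\Pr[T(y_0)=1]\bigr|\le n^{-k}.\]
\end{theorem}

\begin{proof}
For each sufficiently large hard $m$, take $j$ from Lemma~\ref{lem:last} and put $n=n(k,m,j)$ into $I_k$. This set is infinite by Lemma~\ref{lem:hard}. Fix such an $n$.

Consider a single climb, and let $F=\Bad_j\cup\Bad_{j+1}\cup G_{j+1}$. By \eqref{eq:growth} and $K\ge2k+8$, we have $n_{j+1}\ge n^{k+4}$. Together with \eqref{eq:bad}, this gives, for large $m$,
\[\Pr[F]\le\frac1{n_{j+1}}+2\cdot2^{-n/2}\le2n^{-k-4}.\]
If $G_j$ occurs and $F$ does not, then round $j$ selects a pair by Lemma~\ref{lem:round}. So each climb selects a pair in round $j$ with probability at least $1/n-2n^{-k-4}\ge1/(2n)$.

Say that the sampler \emph{succeeds} if some pair is selected in round $j$ and $F$ occurs in none of the $n^2$ climbs. The probability that it does not succeed is at most
\[\Bigl(1-\frac1{2n}\Bigr)^{n^2}+n^2\cdot2n^{-k-4}\le\frac{n^{-k}}2 .\]

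Fix any outcome of the climbs for which the sampler succeeds. By Lemma~\ref{lem:round}, $w$ is the only solution of $\psi$. Then $\psi[r,1\oplus\ip rw]$ is unsatisfiable for every $r$, so $y_0\notin L$. By the same lemma, $\psi$ is $(n,k)$-opaque. The string $r$ is drawn afresh, so conditioned on this outcome, the acceptance probabilities of $T$ on $y_1$ and $y_0$ differ by at most $n^{-k}/2$.

The outcomes for which the sampler does not succeed add at most $n^{-k}/2$ to the difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $S$ on lengths of the form $n(k+1,m,j)$, and give the default output on all other lengths. This takes polynomial time. An algorithm running in time $O(n^k)$ is an $(n,k+1)$-test for all large $n$. So Theorem~\ref{thm:technical} gives the result with $I=I_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Run $S$ for $f(n)$ steps, and give the default output if it has not finished. For each $k$, the sampler finishes in time on all sufficiently large $n\in I_k$, because $f(n)=n^{\omega(1)}$. Choose such lengths $n^{(k)}\in I_k$ with $n^{(1)}<n^{(2)}<\cdots$, and let $I$ be the set of them.

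A fixed PPT algorithm is an $(n^{(k)},k)$-test for all large $k$. At the length $n=n^{(k)}$, both its advantage and $\Pr[y_0\in L]$ are at most $n^{-k}$. These bounds are negligible on $I$.
\end{proof}

\paragraph{Discussion.}
No single grade can be shown to work. The solver $A_{i+1}$ may fail on the very queries that we need it to answer, and the sampler cannot detect this. The meet makes such a failure useful, since it produces exactly the kind of list that the next round needs. The argument only has to know that some grade is the last one.

\section{Polynomially spaced input lengths}

We now prove Theorem~\ref{thm:dense}. We use a different algorithm for the meet, whose second outcome needs no oracle. This lets us stop after two grades. Fix $D$ and $c$, and let $\varepsilon=n^{-c}/2$.

\subsection{Equivalent circuits with different answers}

\begin{lemma}\label{lem:twins}
There is a probabilistic algorithm $B_n$, running in time $\mathrm{poly}(n)$, that takes an $n$-small circuit $C$ and returns either a solution of $C$ or an explicit distribution on at most two $n$-bit strings. For each satisfiable $C$, the following holds except with probability $2^{-n}$: if a distribution is returned, then $D$ errs on it, with respect to $L$, with probability at least $1/2-\varepsilon$.
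\end{lemma}

\begin{proof}
The idea is to find two equivalent circuits that $D$ treats differently, and to mix them so that $D$ accepts half of the time.

Let $C$ have $v$ inputs, and identify its inputs with the integers in $[0,2^v)$. For $0\le\theta\le2^v$, let $z_\theta=E_n(C\wedge[x<\theta])$. The algorithm will estimate $\Pr[D(z_\theta)=1]$ for at most $v+2$ values of $\theta$, once each. Write $\hat p(\theta)$ for the estimates. With polynomially many samples, all of them are accurate to within $\varepsilon/2$, except with probability $2^{-n}$. We assume in the analysis that they are accurate and that $C$ is satisfiable.

If $\hat p(0)\ge1/2$, return the distribution concentrated on $z_0$. Since $z_0\notin L$, the error is at least $1/2-\varepsilon$. Otherwise, if $\hat p(2^v)<1/2$, return the distribution concentrated on $z_{2^v}$. This string is in $L$, so the same bound holds.

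In the remaining case, binary search finds $\theta$ with $\hat p(\theta)<1/2\le\hat p(\theta+1)$. If $\theta$ is a solution of $C$, return it. If not, the two circuits $C\wedge[x<\theta]$ and $C\wedge[x<\theta+1]$ have the same solutions. So $z_\theta$ and $z_{\theta+1}$ are both in $L$ or both outside it. Choose a dyadic rational $\lambda\in[0,1]$ with
\[\bigl|\lambda\hat p(\theta)+(1-\lambda)\hat p(\theta+1)-\tfrac12\bigr|\le\varepsilon/2 ,\]
and return the distribution with weight $\lambda$ on $z_\theta$ and $1-\lambda$ on $z_{\theta+1}$. On this distribution, $D$ accepts with probability within $\varepsilon$ of $1/2$. The correct answer is constant on the support, so $D$ errs with probability at least $1/2-\varepsilon$.
\end{proof}

We call a run of $B_n$ \emph{accurate} if all its estimates are within $\varepsilon/2$.

\subsection{Two grades suffice}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
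For a large constant $K$, let
\[n_0=(2m+1)^K,\qquad n_1=2n_0^K,\qquad t=n_1^{c+1}.\]
The length $n_0$ is odd, the length $n_1$ is even, and each determines $m$. Let $\Phi_\rho$ accept $(X,w)\in\bits^m\times\bits^m$ when a prefix of $w$ solves $X$ but $B_{n_0}(X;\rho)$ does not return a solution. The size of $\Phi_\rho$ is polynomial in $n_0$, with an exponent that does not depend on $K$. So for large $K$, the circuits $X$ are $n_0$-small and $\Phi_\rho$ is $n_1$-small.

The refuter behaves as follows.
\begin{itemize}
\item On input $1^{n_1}$, it draws $\rho$ and runs $B_{n_1}(\Phi_\rho)$. If a distribution is returned, it outputs a sample from it.
\item On input $1^{n_0}$, it makes $tn_1$ independent attempts. Each attempt draws $\rho$ and runs $B_{n_1}(\Phi_\rho)$. For the first attempt that returns a solution $(X,w)$, it outputs a sample from the distribution returned by $B_{n_0}(X;\rho)$.
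\end{itemize}
Samples are drawn with fresh coins. In all other cases the refuter outputs an arbitrary string of the required length. It runs in polynomial time.

Let $H$ be the PPT algorithm that runs $B_{n_0}(X)$ independently $t$ times, and accepts if some run returns a solution. It never accepts an unsatisfiable circuit. Suppose that $H$ rejects some satisfiable $X$ of description length $m$ with probability greater than $1/3$. This happens for infinitely many $m$ under the first hypothesis of the theorem, and for all large $m$ under the second. For such an $m$, one run of $B_{n_0}(X)$ returns a solution with probability at most $(\ln3)/t\le2/t$. Hence $\Phi_\rho$ is satisfiable except with probability $2/t$.

Let $\sigma$ be the probability that $B_{n_1}(\Phi_\rho)$ returns a solution, over $\rho$ and the coins of $B_{n_1}$. We split into two cases, taking $m$ large.

Suppose $\sigma\le1/t$. Except with probability $3/t+2^{-n_1}$, the circuit $\Phi_\rho$ is satisfiable and $B_{n_1}$ makes an accurate run that returns a distribution. By Lemma~\ref{lem:twins}, the error of $D$ at length $n_1$ is at least
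\[\frac12-\frac{n_1^{-c}}2-\frac3t-2^{-n_1}\ge\frac12-n_1^{-c}.\]

Suppose $\sigma>1/t$. At length $n_0$, all attempts fail with probability at most $e^{-n_1}$. The probability that some attempt draws a $\rho$ for which $B_{n_0}(X;\rho)$ is inaccurate for some $X\in\bits^m$ is at most $tn_12^{m-n_0}$. Outside these two events, the refuter samples from a distribution returned by an accurate run on a satisfiable circuit. So the error of $D$ at length $n_0$ is at least
\[\frac12-\frac{n_0^{-c}}2-e^{-n_1}-tn_12^{m-n_0}\ge\frac12-n_0^{-c}.\]

Both $n_0$ and $n_1$ lie in $[m,m^a]$ for a constant $a$, so $m$ is covered in either case.
\end{proof}

\end{document}
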